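\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{\bf A short proof of the associativity of tensor products of
modules for a vertex operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Huang's associativity theorem for the
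$P(z)$-tensor products of modules for a rational vertex operator algebra.
Under his finiteness hypotheses, we show that a formal four-point series is
a product or an iterate of two intertwining operators as soon as it satisfies
the Ward identity, the $L(-1)$-derivative property and a lower bound on its
exponents. The intermediate module is the span of the coefficients of the
series, and it inherits its Jacobi identity from one of the given modules.
No compatibility or local grading-restriction condition is used. We also
recover the equivalence between the associativity of tensor products and
that of intertwining operators.
\end{abstract}

\vspace{1em}

In \cite{H1}, Huang constructed associativity isomorphisms for the
$P(z)$-tensor products of \cite{HL1} and \cite{HL2}. His main results are the
existence theorem (Theorem 16.3 there), a special case of it (Theorem 16.5)
and the equivalence with the associativity of intertwining operators
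(Theorem 14.11). They are reproved here as Theorem \ref{main},
Corollary \ref{condA} and Theorem \ref{equiv}. The existence theorem is
obtained with no additional hypothesis, and without assuming that the weights
are real (compare \cite{H2}).

The proof in \cite{H1} works with actions on the duals of $W_1\otimes W_2$ and
$W_1\otimes W_2\otimes W_3$ attached to fixed complex numbers. It rests on the
theorem of \cite{HL1} and \cite{HL2} that the compatibility condition implies
the Jacobi identity, for which Li gave another proof in \cite{L2}. The
generalizations in \cite{HLZ}, \cite{H2} and \cite{H3} follow the same plan.
We instead keep the positions as formal variables, and we shorten the argument
in three places. First, the Jacobi identities of the two intertwining operators
to be constructed are two cases of a single Ward identity. This identity
survives re-expansion because it is a finite linear relation with rational
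functions as coefficients. Second, the Jacobi identity of the intermediate
module is obtained by cancelling a polynomial (Lemma \ref{inherit}); this
replaces the theorem on the compatibility condition. Third, only one direction
of associativity has to be proved, since the other follows by counting
dimensions. We always verify the full Jacobi identity; the commutator formula
would not suffice \cite{HLLZ}.

Several ingredients are borrowed. From \cite{H1} come the idea of building the
intermediate module from expansion coefficients, the use of skew-symmetry to
compare products with iterates, and the spanning argument in (b) of
Section \ref{blocks}. Our Ward identity is formula (14.15) there, written in
components. The module that we construct resembles Li's space of generalized
intertwining operators \cite{L1}, where multiplicities are also bounded by
fusion rules. Cancelling the polynomial in weak commutativity is a standard
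device (see \cite{DL}, \cite{LL} and, for a recent use on the span of the
values of intertwining operators, \cite{GY}). Factorizing solutions of Ward
identities is the point of view of conformal blocks, as in \cite{TUY},
\cite{NT} and \cite{M}; the last paper also uses blocks with values in spaces
of formal series. The factorization theorems of those papers concern affine
Lie algebras or assume $C_2$-cofiniteness, which is not a hypothesis here.

Modules and intertwining operators are as in \cite{FHL}, with complex weights.
Thus a module $W$ is the direct sum of its $L(0)$-eigenspaces $W_{(n)}$, which
are finite-dimensional and vanish for $\re n$ sufficiently negative. For a
\emph{lower-truncated generalized module}, finite-dimensionality is dropped.
We fix a vertex operator algebra $V$ that is \emph{rational} in the sense of
\cite{HL1}: it has finitely many irreducible modules up to isomorphism, every
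module is a finite direct sum of irreducible ones, and all fusion rules are
finite. In particular, the weights of a module lie in finitely many sets
$h+\N$. We take $\log z=\log|z|+i\arg z$ with $0\le\arg z<2\pi$. Apart from
elementary consequences of the axioms, we quote two facts.

\begin{description}
\item[Skew-symmetry] (\cite{FHL}, \cite{HL1}). The formula
$\Omega(\Y)(w_2,x)w_1=e^{xL(-1)}\Y(w_1,e^{\pi i}x)w_2$ defines a linear
bijection from the intertwining operators of type $\binom{W}{W_1\,W_2}$ to
those of type $\binom{W}{W_2\,W_1}$.

\item[The universal property] (\cite{HL2}, Section 12). For $z\in\C^\times$,
the module $W_1\boxtimes_{P(z)}W_2$ comes with a canonical intertwining
operator $\Y$ such that $\eta\mapsto\eta\circ\Y$ is a bijection from
$\Hom_V(W_1\boxtimes_{P(z)}W_2,W)$ to the intertwining operators of type
$\binom{W}{W_1\,W_2}$, for every module $W$. The element
$w_1\boxtimes_{P(z)}w_2$ is $\Y(w_1,x)w_2$ evaluated at $x^n=e^{n\log z}$.
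\end{description}
The second fact needs only the tautological construction of the tensor product,
as the sum of the irreducible modules tensored with the duals of the
corresponding spaces of intertwining operators.

In Section \ref{blocks} we characterize products and iterates, and we derive
the associativity isomorphisms from either direction of the associativity of
intertwining operators. Four lemmas stated along the way are proved in
Section \ref{proofs}. Section \ref{sufficient} contains the existence theorem.

\section{Four-point blocks and associativity isomorphisms}\label{blocks}

Let $W_1,\dots,W_4$ be modules. A \emph{product}, respectively an
\emph{iterate}, is a map on $W_4'\times W_1\times W_2\times W_3$ sending
$(w',w_1,w_2,w_3)$ to the formal series
\[
\langle w',\Y_1(w_1,x_1)\Y_2(w_2,x_2)w_3\rangle,\quad\text{respectively}\quad
\langle w',\Y_4(\Y_3(w_1,x_0)w_2,x_2)w_3\rangle .
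\]
Here $\Y_1,\dots,\Y_4$ are intertwining operators of types
$\binom{W_4}{W_1\,M}$, $\binom{M}{W_2\,W_3}$, $\binom{M}{W_1\,W_2}$ and
$\binom{W_4}{M\,W_3}$, and $M$ is any module. Put
\[
\cP=\operatorname{span}\{x_1^rx_2^s\,g(x_2/x_1)\},\qquad
\cI=\operatorname{span}\{x_2^rx_0^s\,g(x_0/x_2)\},
\]
where $r,s\in\C$ and $g$ runs over all formal power series. For homogeneous
vectors, a monomial $x_1^rx_2^s$ can occur in a product only if
$r+s=\wt w'-\wt w_1-\wt w_2-\wt w_3$ and $s+\wt w_2+\wt w_3$ is a weight of
$M$. So products take values in $\cP$. Likewise iterates take values in $\cI$.

We call a multilinear map $\Phi$ with values in $\cP$ \emph{bounded below} if
there is a real number $N$ such that
\begin{equation}\label{bound}
\re(s+\wt w_2+\wt w_3)>N
\end{equation}
for all homogeneous arguments and all powers $x_2^s$ occurring in
$\Phi(w',w_1,w_2,w_3)$. For maps with values in $\cI$ we use the powers
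$x_0^s$ and $\wt w_1+\wt w_2$ instead.

Let $R=\C[x_0^{\pm1},x_1^{\pm1},x_2^{\pm1}]/(x_0-x_1+x_2)$. Then $\cP$ is an
$R$-module, with $x_0^{-1}$ expanded in nonnegative powers of $x_2$, and so is
$\cI$, with $x_1^{-1}$ expanded in nonnegative powers of $x_0$. Both carry the
partial derivatives $\partial_1,\partial_2$ for the coordinates $x_1,x_2$. On
$\cI$ this means $\partial_1=\partial/\partial x_0$ and
$\partial_1+\partial_2=\partial/\partial x_2$.

Let $\cP^c$ and $\cI^c$ be the subspaces obtained by requiring $g$ to converge
on the open unit disc. They consist of the series that converge absolutely for
$|x_1|>|x_2|>0$ and for $|x_2|>|x_0|>0$, respectively. Maps with values in them
are called \emph{convergent}. Fix a point $(z_1,z_2)$ of the region
\[
D=\{(z_1,z_2):|z_1|>|z_2|>|z_1-z_2|>0\},
\]
put $z_0=z_1-z_2$, and let $\cO$ be the space of germs of holomorphic functions
of $(x_1,x_2)$ at this point. We sum convergent series using the branches of
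$\log x_i$ that take the values $\log z_i$ there. This gives maps
$\cP^c\to\cO$ and $\cI^c\to\cO$ commuting with $R$, $\partial_1$ and
$\partial_2$.

\begin{lemma}\label{inject}
These two maps are injective.
\end{lemma}

The proofs of this lemma and of the next three are postponed to
Section \ref{proofs}. We regard $\cP^c$ and $\cI^c$ as subspaces of $\cO$.

For $v\in V$ and a rational function $f(t)$ with Laurent expansion
$\sum_kc_k(t-p)^k$ at $p$, put $v[f]_p=\sum_kc_kv_k$. Define $v[f]_\infty$ in
the same way from the expansion $\sum_kc_kt^k$ at $\infty$. In components, the
Jacobi identity for an intertwining operator $\Y$ says that
\begin{equation}\label{jacobi}
v[f]_\infty\,\Y(w_1,x)w_2=\Y(v[f]_xw_1,x)w_2+\Y(w_1,x)\,v[f]_0w_2
\end{equation}
for $f=(t-x)^nt^m$ and all $m,n\in\Z$.

Put $A=W_4'\otimes W_1$ and $B=W_2\otimes W_3$. For $a=w'\otimes w_1$,
$b=w_2\otimes w_3$ and $f=(t-x_1)^l(t-x_2)^nt^m$, define
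\begin{align*}
a\cdot v_{l,n,m}&=w'v[f]_\infty\otimes w_1-w'\otimes v[f]_{x_1}w_1,\\
v_{l,n,m}\cdot b&=v[f]_{x_2}w_2\otimes w_3+w_2\otimes v[f]_0w_3 .
\end{align*}
Here $w'X$ denotes the functional $w'\circ X$. Since $w'v_k=0$ for $k\ll0$ and
$v_kw_i=0$ for $k\gg0$, these are finite sums with coefficients in $R$. We
write $\Phi(a,b)$ for $\Phi(w',w_1,w_2,w_3)$ and extend multilinear maps
$R$-linearly.

\begin{defi}
A multilinear map $\Phi$ from $W_4'\times W_1\times W_2\times W_3$ to $\cP$,
$\cI$ or $\cO$ is a \emph{block} if it satisfies the Ward identity
\begin{equation}\label{ward}
\Phi(a\cdot v_{l,n,m},\,b)=\Phi(a,\,v_{l,n,m}\cdot b)
\qquad(v\in V,\ \ l,n,m\in\Z)
\end{equation}
and the $L(-1)$-derivative property
\begin{equation}\label{deriv}
\begin{aligned}
\partial_1\Phi(w',w_1,w_2,w_3)&=\Phi(w',L(-1)w_1,w_2,w_3),\\
\partial_2\Phi(w',w_1,w_2,w_3)&=\Phi(w',w_1,L(-1)w_2,w_3).
\end{aligned}
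\end{equation}
\end{defi}

\begin{lemma}\label{expand}
Every multilinear map $\Phi$ with values in $\cP$ satisfies
\begin{align}
\Phi(a\cdot v_{l,n,m},\,b)
&=\sum_{i\ge0}\binom ni(-x_2)^i\,\Phi(a\cdot v_{l,0,m+n-i},\,b),\label{E1}\\
\Phi(a,\,v_{l,n,m}\cdot b)
&=\sum_{j\ge0}\binom lj(-x_1)^{l-j}\,\Phi(a,\,v_{0,n,m+j}\cdot b),\label{E2}
\end{align}
where finitely many terms contribute to each power of $x_2$. Every product is
a block.
\end{lemma}

Iterates reduce to products by a translation. Consider a second copy of $\cP$,
in variables $y_1,y_2$, and let $\sigma$ be the isomorphism from $\cI$ onto it
given by $x_2^rx_0^s\mapsto e^{\pi ir}y_1^ry_2^s$. For a multilinear map $\Psi$
with values in $\cI$, put
\[
\Psi^\sharp(w',w_3,w_1,w_2)=\sigma\,\Psi(w'e^{-x_2L(-1)},w_1,w_2,w_3).
\]
This makes sense because $w'e^{-x_2L(-1)}$ is a polynomial in $x_2$.

\begin{lemma}\label{translate}
The map $\Psi\mapsto\Psi^\sharp$ is a bijection onto the multilinear maps from
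$W_4'\times W_3\times W_1\times W_2$ to $\cP$. The map $\Psi$ is an iterate if
and only if $\Psi^\sharp$ is a product. It is a block, bounded below, or
convergent if and only if $\Psi^\sharp$ has the same property.
\end{lemma}

In particular, every iterate is a block, and all iterates converge if and only
if all products do. The last lemma will provide the intermediate module.

\begin{lemma}\label{inherit}
Let $M$ be a vector space with a linear map $Y_M:V\otimes M\to M((y))$, written
$Y_M(v,y)=\sum_kv_ky^{-k-1}$. Let $\Y:W_2\otimes W_3\to M\{x\}$ be a linear map
to series in complex powers of $x$. Assume that the exponents in each
$\Y(w_2,x)w_3$ have real parts bounded below, that the coefficients of these
series span $M$, and that $\Y$ satisfies \eqref{jacobi}. Then $Y_M$ satisfies
the Jacobi identity.
\end{lemma}

\begin{theo}\label{factor}
Suppose that finitely generated lower-truncated generalized $V$-modules are
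modules. Then every $\cP$-valued block that is bounded below is a product, and
every $\cI$-valued block that is bounded below is an iterate.
\end{theo}

\begin{proof}
By Lemma \ref{translate} it suffices to treat a $\cP$-valued block $\Phi$
satisfying \eqref{bound}. Let $H$ be the space of linear maps from $A$ to
$\operatorname{span}\{x_1^r:r\in\C\}$; we extend such maps linearly over
$\C[x_1^{\pm1}]$. Write
\[
\Phi(\,\cdot\,,b)=\sum_{s\in\C}\varphi_s(b)\,x_2^s,\qquad\varphi_s(b)\in H,
\]
and let $M\subset H$ be the span of all the $\varphi_s(b)$. For $\mu\in H$,
define
\begin{align*}
(v_k\mu)(a)&=\mu(a\cdot v_{0,0,k}),\\
\langle w',\Y_1(w_1,x_1)\mu\rangle&=\mu(w'\otimes w_1),\\
\Y_2(w_2,x_2)w_3&=\Phi(\,\cdot\,,w_2\otimes w_3).
\end{align*}
Then $\Phi(a,b)=\langle w',\Y_1(w_1,x_1)\Y_2(w_2,x_2)w_3\rangle$ by
construction. We must show that $M$ is a module and that $\Y_2$ and the
restriction of $\Y_1$ to $M$ are intertwining operators.

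\medskip\noindent\emph{The operator $\Y_2$.}
It is lower truncated by \eqref{bound} and has the $L(-1)$-derivative property
by \eqref{deriv}. Formulas \eqref{E1} and \eqref{ward} with $l=0$ give
\[
\sum_{i\ge0}\binom ni(-x_2)^i\,\Phi(a\cdot v_{0,0,m+n-i},\,b)
=\Phi(a,\,v_{0,n,m}\cdot b).
\]
This is exactly \eqref{jacobi} for $\Y_2$, evaluated at $a$.

\medskip\noindent\emph{The module $M$.}
For $n=0$, the last identity reads
\begin{equation}\label{action}
v_m\varphi_s(w_2\otimes w_3)
=\sum_{i\ge0}\binom mi\varphi_{s-m+i}(v_iw_2\otimes w_3)
+\varphi_s(w_2\otimes v_mw_3).
\end{equation}
Hence $M$ is stable under every $v_m$, and $\mathbf 1_m=\delta_{m,-1}$ on $M$.
By \eqref{deriv}, we have
$\varphi_{s-1}(L(-1)w_2\otimes w_3)=s\varphi_s(w_2\otimes w_3)$. So for
homogeneous $w_2$ and $w_3$, formula \eqref{action} with $v=\omega$ and $m=1$
becomes
\[
L(0)\varphi_s(w_2\otimes w_3)=(s+\wt w_2+\wt w_3)\,\varphi_s(w_2\otimes w_3).
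\]
Thus $M$ is graded by eigenvalues of $L(0)$, all of real part greater than
$N$. By \eqref{action}, $v_m$ has weight $\wt v-m-1$ for homogeneous $v$, so
each vector of $M$ is killed by $v_m$ for $m\gg0$. Lemma \ref{inherit} now
gives the Jacobi identity on $M$. The Virasoro relations and the
$L(-1)$-derivative property follow from it and the vacuum property
(\cite{LL}, Section 4.1). So $M$ is a lower-truncated generalized module.

By hypothesis, each homogeneous vector of $M$ generates a module. By
rationality, $M$ is therefore a sum, hence a direct sum, of irreducible
modules. For an irreducible module $U$, the map $\pi\mapsto\pi\circ\Y_2$ embeds
$\Hom_V(M,U)$ in the finite-dimensional space of intertwining operators of type
$\binom{U}{W_2\,W_3}$, because the coefficients of $\Y_2$ span $M$. So each of
the finitely many $U$ occurs finitely often, and $M$ is a module.

\medskip\noindent\emph{The operator $\Y_1$.}
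It has the $L(-1)$-derivative property by \eqref{deriv}. Take $n=0$ in
\eqref{E2} and apply \eqref{ward} to every term:
\[
\Phi(a\cdot v_{l,0,m},\,b)
=\sum_{j\ge0}\binom lj(-x_1)^{l-j}\,\Phi(a\cdot v_{0,0,m+j},\,b).
\]
Taking coefficients of $x_2^s$, we find that for all $\mu\in M$,
\[
\mu(a\cdot v_{l,0,m})=\sum_{j\ge0}\binom lj(-x_1)^{l-j}\,(v_{m+j}\mu)(a).
\]
This is exactly \eqref{jacobi} for $\Y_1$ and $f=(t-x_1)^lt^m$, paired with
$w'$. For $v=\omega$, $f=t$ and homogeneous vectors, it gives
\[
x_1\frac{d}{dx_1}\,\mu(w'\otimes w_1)
=(\wt w'-\wt w_1-\wt\mu)\,\mu(w'\otimes w_1).
\]
So the coefficient of $x_1^r$ in $\Y_1(w_1,x_1)\mu$, which was defined as a
functional on $W_4'$, is an element of the finite-dimensional space
$(W_4)_{(r+\wt w_1+\wt\mu)}$. Hence $\Y_1$ has coefficients in $W_4$ and is
lower truncated.
\end{proof}

We turn to the tensor products. For the rest of this section, assume that all
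products, or equivalently all iterates, converge. They are then $\cO$-valued
blocks. Put
\[
T=W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3),\qquad
\widetilde T=(W_1\boxtimes_{P(z_0)}W_2)\boxtimes_{P(z_2)}W_3 .
\]
Let $\Pi$ be the product of the two canonical intertwining operators for $T$,
and let $I$ be the iterate of those for $\widetilde T$. An
\emph{associativity isomorphism} is a module isomorphism
$\cA:T\to\widetilde T$ whose extension to the algebraic completions satisfies
\begin{equation}\label{assoc}
\overline{\cA}\bigl(w_1\boxtimes_{P(z_1)}(w_2\boxtimes_{P(z_2)}w_3)\bigr)
=(w_1\boxtimes_{P(z_0)}w_2)\boxtimes_{P(z_2)}w_3
\end{equation}
for all $w_1,w_2,w_3$. By definition, the pairings of these two triple tensor
products of vectors with $T'$ and $\widetilde T'$ are the values of $\Pi$ and
$I$ at $(z_1,z_2)$.

For a block $\Phi$ and a module map $\eta$ defined on its fourth module, write
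$\eta\Phi$ for the block $\Phi(w'\eta,w_1,w_2,w_3)$. By \eqref{deriv}, the
values of an $\cO$-valued block at $(z_1,z_2)$, for all arguments, determine
all its Taylor coefficients. So \eqref{assoc} is equivalent to the equality
$\cA\Pi=I$ in $\cO$. We need three more observations.

\begin{enumerate}
\item[(a)] \emph{The products are the maps $\eta\Pi$ with
$\eta\in\Hom_V(T,W_4)$, and the iterates are the maps $\eta I$ with
$\eta\in\Hom_V(\widetilde T,W_4)$.} Indeed, the universal property applied to
$\Y_2$ gives a module map $\theta:W_2\boxtimes_{P(z_2)}W_3\to M$, and applied
to $\Y_1(\cdot,x)\theta(\cdot)$ it gives $\eta$. Iterates are treated in the
same way.

\item[(b)] \emph{If $\Pi(w',\cdot,\cdot,\cdot)=0$ or
$I(w',\cdot,\cdot,\cdot)=0$, then $w'=0$.} Indeed, the coefficients of a
canonical intertwining operator span a submodule, by \eqref{jacobi} with $n=0$.
The projection to the quotient vanishes by the universal property, so they span
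the whole tensor product. Apply this twice, using Lemma \ref{inject} to pass
from germs to series.

\item[(c)] \emph{Exchanging $W_1$ and $W_3$ exchanges the isomorphism classes
of $T$ and $\widetilde T$.} Indeed,
$U_1\boxtimes_{P(z)}U_2\cong U_2\boxtimes_{P(z')}U_1$ for all modules $U_1,U_2$
and all $z,z'\in\C^\times$, since by skew-symmetry the two sides represent
isomorphic functors.
\end{enumerate}

\begin{theo}\label{equiv}
Let $V$ be rational, and suppose that all products, or all iterates, converge.
For each $(z_1,z_2)\in D$, the following statements are equivalent:
\begin{enumerate}
\item Every product is equal in $\cO$ to an iterate.
\item Every iterate is equal in $\cO$ to a product.
\item There is an associativity isomorphism for all modules $W_1,W_2,W_3$.
\end{enumerate}
The associativity isomorphism is unique.
\end{theo}

\begin{proof}
By (a), statement 3 implies the other two. Uniqueness follows from (b).

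Assume statement 1. By (a), $\Pi=\eta I$ for a module map
$\eta:\widetilde T\to T$. By (b), $w'\eta\neq0$ for every nonzero $w'\in T'$,
so $\eta$ is surjective. Thus $\dim T_{(n)}\le\dim\widetilde T_{(n)}$ for all
$n$. This holds for every triple of modules, so (c) gives the opposite
inequality. As the dimensions are finite, $\eta$ is bijective, and
$\cA=\eta^{-1}$ satisfies $\cA\Pi=I$.

Assume statement 2. Then $I=\cA\Pi$ for a module map $\cA:T\to\widetilde T$,
and the same argument shows that $\cA$ is bijective.
\end{proof}

\begin{rema}
Statements 1 and 2 are the associativity of intertwining operators. As seen
above, it is equivalent to ask for equality only at the point $(z_1,z_2)$, and
the equality then persists under continuation along every path in $D$. This is
the sense in which Theorems 14.8 and 14.11 of \cite{H1} have to be read. With
the cut logarithm used at every point, an iterate involving nonintegral powers
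of $x_0$ jumps when $z_0$ crosses the positive real axis with $z_1,z_2$
nonreal, whereas a product does not.
\end{rema}

\section{Proofs of the four lemmas}\label{proofs}

\subsection{Proof of Lemma \ref{inject}}

Write an element of $\cP^c$ as a finite sum
$\sum x_1^d(x_2/x_1)^sg_{d,s}(x_2/x_1)$, where the pairs $(d,s+\Z)$ are distinct
and the $g_{d,s}$ are holomorphic on the unit disc. In the local coordinates
$\alpha=\log x_1$ and $\beta=\log x_2-\log x_1$, its germ is that of
\[
\sum e^{d\alpha+s\beta}g_{d,s}(e^\beta).
\]
This function is holomorphic for $\alpha\in\C$ and $\re\beta<0$, so it vanishes
identically if the germ does. Its terms are joint eigenvectors of
$\partial/\partial\alpha$ and of the shift $\beta\mapsto\beta+2\pi i$, with
distinct pairs of eigenvalues $(d,e^{2\pi is})$. So in that case every
$g_{d,s}$ is zero. For $\cI^c$, replace $(x_1,x_2)$ by $(x_2,x_0)$.

\subsection{Proof of Lemma \ref{expand}}

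Substitute in $f=(t-x_1)^l(t-x_2)^nt^m$ one of the binomial series
\[
(t-x_2)^n=\sum_{i\ge0}\binom ni(-x_2)^it^{n-i},\qquad
(t-x_1)^l=\sum_{j\ge0}\binom lj(-x_1)^{l-j}t^j .
\]
For $|x_1|>|x_2|>0$, the first is valid near $t=\infty$ and $t=x_1$, and the
second near $t=x_2$ and $t=0$. So the Laurent coefficients of $f$ at these
points can be computed term by term. Each resulting sum is finite or has terms
whose order in $x_2$ tends to infinity, and it is the expansion of that
coefficient in $\C[x_1^{\pm1}]((x_2))$. Moreover, only finitely many nonzero
vectors occur in all the terms together: they are among the $w'v_k$ with
$k\le l+n+m$, the $v_kw_1$ with $k\ge l$, the $v_kw_2$ with $k\ge n$ and the
$v_kw_3$ with $k\ge m$. Hence $\Phi$ can be applied term by term, which gives
\eqref{E1} and \eqref{E2}.

Now let $\Phi$ be the product of $\Y_1$ and $\Y_2$. Property \eqref{deriv} is
immediate. Apply \eqref{jacobi} for $\Y_1$ to the right-hand side of
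\eqref{E1}, and \eqref{jacobi} for $\Y_2$ to that of \eqref{E2}. Both become
\[
\sum_{i,j\ge0}\binom ni\binom lj(-x_2)^i(-x_1)^{l-j}
\langle w',\Y_1(w_1,x_1)\,v_{m+n-i+j}\,\Y_2(w_2,x_2)w_3\rangle .
\]
The order of summation is irrelevant: for a given power of $x_2$, the lower
truncation of $\Y_2$ bounds $i$, and then that of the vertex operators on the
intermediate module bounds $j$. This proves \eqref{ward}.

\subsection{Proof of Lemma \ref{translate}}

Put $w''=w'e^{-x_2L(-1)}$. The map $w'\mapsto w''$ extends to an automorphism
of the $\C[x_2]$-module $W_4'[x_2]$. This gives the bijectivity and the
statements on bounds and convergence. If $\Psi$ is the iterate of $\Y_3$ and
$\Y_4$, then
\[
\Psi^\sharp(w',w_3,w_1,w_2)
=\langle w',\Omega(\Y_4)(w_3,y_1)\Y_3(w_1,y_2)w_2\rangle .
\]
Since $\Omega$ is bijective, iterates correspond to products.

For $f=(t-x_1)^l(t-x_2)^nt^m$, let $g(t)=f(t+x_2)$. With $y_1=-x_2$ and
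$y_2=x_0$, we have $g=(t-y_1)^m(t-y_2)^lt^n$ and
\[
v[g]_{y_1}=v[f]_0,\qquad v[g]_{y_2}=v[f]_{x_1},\qquad v[g]_0=v[f]_{x_2}.
\]
Also $[L(-1),v_k]=-kv_{k-1}$, so Taylor's formula gives
$w''v[f]_\infty=w'v[g]_\infty e^{-x_2L(-1)}$. Therefore \eqref{ward} for
$\Psi$, $w''$ and $f$ is \eqref{ward} for $\Psi^\sharp$, $w'$ and $g$.

Assume that these identities hold. Since $\partial/\partial y_2$ corresponds to
$\partial_1$, the second equation of \eqref{deriv} for $\Psi^\sharp$ is
equivalent to the first for $\Psi$. Next,
\[
\frac{\partial}{\partial y_1}\Psi^\sharp(w',w_3,w_1,w_2)
=\sigma\Bigl(\Psi(w''L(-1),w_1,w_2,w_3)
-\bigl((\partial_1+\partial_2)\Psi\bigr)(w'',w_1,w_2,w_3)\Bigr),
\]
where the multilinear map $(\partial_1+\partial_2)\Psi$ is extended
$R$-linearly. By \eqref{ward} with $v=\omega$ and $f=1$, the first term in
parentheses is the sum of the three terms obtained by letting $L(-1)$ act on
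$w_1$, $w_2$ or $w_3$ instead. So the first equation of \eqref{deriv} for
$\Psi^\sharp$ is equivalent to the sum of the two equations for $\Psi$.

\subsection{Proof of Lemma \ref{inherit}}

Fix $u,v\in V$ and $n\in\Z$. On $W=M$ and on $W=W_3$, consider
\begin{align*}
J_W={}&(y_1-y_2)^nY_W(u,y_1)Y_W(v,y_2)-(-y_2+y_1)^nY_W(v,y_2)Y_W(u,y_1)\\
&-\sum_{i\ge0}Y_W(u_{n+i}v,y_2)\,\frac1{i!}
\Bigl(\frac{\partial}{\partial y_2}\Bigr)^i\,y_1^{-1}\delta(y_2/y_1).
\end{align*}
Here $\delta(y)=\sum_{k\in\Z}y^k$, binomials are expanded in nonnegative powers
of the second summand, and the sum over $i$ is finite. The Jacobi identity on
$W$ says that $J_W=0$ for all $u$, $v$ and $n$. In particular $J_{W_3}=0$.

Given $w_2$, choose $k\ge0$ such that $c_jw_2=0$ for all $j\ge k$ whenever $c$
is $u$, $v$ or one of the $u_{n+i}v$. For these $c$, formula \eqref{jacobi}
with $f=(t-x)^kt^m$, $m\in\Z$, is the weak commutativity
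\[
(y-x)^kY_M(c,y)\Y(w_2,x)=(y-x)^k\Y(w_2,x)Y_{W_3}(c,y).
\]
So after multiplication by $p=(y_1-x)^k(y_2-x)^k$, we can move $\Y(w_2,x)$ to
the left through each term of $J_M$:
\[
p\,J_M\,\Y(w_2,x)w_3=p\,\Y(w_2,x)\,J_{W_3}w_3=0 .
\]
The factors $(y_1-y_2)^n$ and $(-y_2+y_1)^n$ cause no difficulty, since in each
power of $x$ they multiply elements of $M((y_1))((y_2))$ and of
$M((y_2))((y_1))$, respectively.

Write $J_M\Y(w_2,x)w_3=\sum_sC_sx^s$ with $C_s\in M[[y_1^{\pm1},y_2^{\pm1}]]$.
If this series were nonzero, lower truncation would give an $s$ with
$C_s\neq0$ and $C_{s-j}=0$ for all integers $j>0$. The coefficient of $x^s$ in
its product with $p$ would then be $y_1^ky_2^kC_s\neq0$, a contradiction. So
$J_M$ kills all coefficients of all the series $\Y(w_2,x)w_3$, and these
span $M$.

\section{Existence of the associativity isomorphisms}\label{sufficient}

We recall the two analytic conditions of \cite{H1}. The weights and exponents
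are real there; we allow them to be complex. In both conditions the sum is
finite, the $g_i$ are holomorphic on the open unit disc, and the data
$r_i,s_i,g_i$ may depend on the four homogeneous vectors, while $N$ may not.

\begin{description}
\item[Convergence and extension for products.] Every product converges, and
for each product there is an $N$ such that its values extend analytically to
the region $|z_2|>|z_1-z_2|>0$ as multivalued functions
\begin{equation}\label{ext}
\sum_iz_2^{r_i}(z_1-z_2)^{s_i}g_i\Bigl(\frac{z_1-z_2}{z_2}\Bigr),
\qquad\re(s_i+\wt w_1+\wt w_2)>N .
\end{equation}

\item[Convergence and extension for iterates.] Every iterate converges, and for
each iterate there is an $N$ such that its values extend analytically to the
region $|z_1|>|z_2|>0$ as multivalued functions
\[
\sum_iz_1^{r_i}z_2^{s_i}g_i\Bigl(\frac{z_2}{z_1}\Bigr),
\qquad\re(s_i+\wt w_2+\wt w_3)>N .
\]
\end{description}

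It does not matter where in $D$, or on which branches, a product is matched
with \eqref{ext}. Indeed, $D$ is connected, being isomorphic to
$\C^\times\times\{u:|u|<1<|1+u|\}$ by $u=(z_1-z_2)/z_2$. So the equality can be
continued to any point of $D$. A change of branches in \eqref{ext} multiplies
each $g_i$ by a constant. If the five modules involved are irreducible, the
exponents of each variable in the product are congruent modulo $\Z$, so a
change of branches multiplies the product by a nonzero constant. Finally, on
decomposing the modules, any product becomes a finite sum of such products.

Thus the first condition implies, at every point of $D$, that each product,
viewed in $\cO$, takes its values in $\cI^c$ and is bounded below as a map to
$\cI$. In the same way, the second implies that each iterate takes its values
in $\cP^c$ and is bounded below as a map to $\cP$.

\begin{theo}\label{main}
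Let $V$ be a rational vertex operator algebra such that
\begin{enumerate}
\item finitely generated lower-truncated generalized $V$-modules are modules,
and
\item the convergence and extension condition holds for products or for
iterates.
\end{enumerate}
Let $W_1,W_2,W_3$ be modules and let $|z_1|>|z_2|>|z_1-z_2|>0$. Then there is
exactly one module isomorphism
\[
\cA:W_1\boxtimes_{P(z_1)}(W_2\boxtimes_{P(z_2)}W_3)\longrightarrow
(W_1\boxtimes_{P(z_1-z_2)}W_2)\boxtimes_{P(z_2)}W_3
\]
satisfying \eqref{assoc}. Moreover, statements 1 and 2 of Theorem \ref{equiv}
both hold.
\end{theo}

\begin{proof}
Suppose that the condition holds for products, and let $\Phi$ be a product. By
Lemma \ref{expand} it is a $\cP^c$-valued block, hence an $\cO$-valued block.
Its values lie in $\cI^c$. The map $\cI^c\to\cO$ is injective and commutes with
$R$, $\partial_1$ and $\partial_2$, so the finite relations \eqref{ward} and
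\eqref{deriv} hold in $\cI$. Thus $\Phi$ is an $\cI$-valued block, and it is
bounded below. By Theorem \ref{factor} it is an iterate. This is statement 1 of
Theorem \ref{equiv}, and that theorem gives the rest.

If the condition holds for iterates, start from an iterate, which is a block by
Lemmas \ref{expand} and \ref{translate}. The same argument with $\cP$ and $\cI$
exchanged gives statement 2 of Theorem \ref{equiv}.
\end{proof}

Theorem 16.5 of \cite{H1} replaces the first hypothesis by a
Poincar\'e--Birkhoff--Witt condition, called Condition A. We state it in the
form that the counting argument there requires: the reordering holds on the
generalized modules, and the weight-raising modes stand on the left. (As
printed, the reordering is stated on $V$, and the first two signs in (16.35)
are interchanged.)

\begin{description}
\item[Condition A.] The algebra $V$ has finitely many homogeneous generators
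whose modes behave as follows on every lower-truncated generalized module. Each
monomial in them is a linear combination of monomials $X_+X_-X_0$, where $X_+$,
$X_-$ and $X_0$ are monomials in modes of positive, negative and zero weight,
respectively. For each vector $w$, the vectors $X_0w$ span a finite-dimensional
space.
\end{description}

\begin{corol}\label{condA}
Theorem \ref{main} remains true with its first hypothesis replaced by
Condition A.
\end{corol}

\begin{proof}
We repeat the count of \cite{H1}. A finitely generated lower-truncated
generalized module is a finite sum of submodules generated by single
homogeneous vectors $w$. Such a submodule is spanned by the vectors
$X_+X_-X_0w$. The $X_0w$ span a finite-dimensional space. By lower truncation,
only finitely many $X_-$ act nontrivially on it, and there are only finitely
many $X_+$ of each weight. So the weight spaces are finite-dimensional.
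\end{proof}

\end{document}
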